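# Location and depth of the contact minimum for an SU(κ) Fermi gas in a 1D harmonic confinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the finite-temperature Tan's contact of strongly repulsive SU(κ) fermions in a 1D harmonic trap. We work in the thermodynamic limit, start from the many-body Hamiltonian, and control all errors. For every $\kappa\ge2$ we prove that the contact has a minimum, located at $T_{\min}/T_F\simeq[35(\kappa+1)/(64\sqrt2\,\pi^2\kappa\,\xi)]^{1/3}$, where $\xi\gg1$ is the reduced interaction strength. The minimum thus lies parametrically above the spin-exchange scale $T_F/\xi$. We also obtain its depth and shape, and the whole crossover that precedes it. The main tool is a bound on the contact of each eigenstate of the homogeneous gas that is uniform in the number of particles.

## I. Introduction

One-dimensional (1D) Fermi gases with a tunable number $\kappa$ of spin components can be prepared with ultracold atoms [1]. Their short-distance correlations are measured by Tan's contact [2], which at strong repulsion is sensitive to the exchange symmetry of the state [3]. Heating mixes these symmetries well below the Fermi temperature $T_F$ and reshapes the momentum distribution [4]. For the homogeneous SU(2) gas, Pâţu and Klümper [5] solved two nonlinear integral equations numerically and found that the contact goes through a minimum.

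Capuzzi and Vignolo [6] combined these equations with a local density approximation (LDA) and found numerically, at two couplings, that the minimum survives in a harmonic trap. They explained it by an exact two-fermion calculation, proposed a two-level formula for $N$ fermions, and associated the minimum with the spin-exchange temperature $T_0\propto1/g$. Pâţu [7] later computed the thermal crossover of the momentum distribution for up to 16 trapped atoms with $\kappa=2,3,4$.

The physical picture behind these results is well established. At strong repulsion the gas separates into spinless fermions and an antiferromagnetic chain [8], whose exchange constant, according to the thermodynamic Bethe Ansatz, is proportional to the pressure [9]. Agerskov, Reuvers and Solovej [10] proved the corresponding expansion of the ground-state energy. The minimum, however, is set by a competition between two small thermal corrections to a derivative of the free energy. A leading-order description without error bounds does not determine it.

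In this paper we prove that the minimum exists for every $\kappa$ and find its location and depth. We assume neither the LDA nor the thermodynamic Bethe Ansatz. The contact drops around $T_0$, but it keeps decreasing up to a temperature of order $(T_0T_F^2)^{1/3}$. To our knowledge this law is new, and the existence of the minimum had not been proved.

Section II introduces the model and Sec. III states the results. The contact of a single eigenstate is estimated in Sec. IV, and the thermal average in the trap is taken in Sec. V. The minimum is analysed in Sec. VI, and Sec. VII concludes.

## II. The model: the harmonically trapped SU(κ) gas

We study fermions with $\kappa\ge2$ components and Hamiltonian

$$
\mathcal H=\sum_i\Big[-\frac{\hbar^2}{2m}\frac{\partial^2}{\partial x_i^2}+\frac12m\omega^2x_i^2\Big]+g\sum_{i<j}\delta(x_i-x_j),\qquad g>0 .
$$

As in Ref. [6], we use the grand-canonical ensemble, with a common chemical potential chosen so that the mean particle number is $N$. The contact is

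$$
C_N=-\frac{m^2}{\pi\hbar^4}\frac{\partial\Omega}{\partial g^{-1}},
$$

where $\Omega$ is the grand potential. With $a_{ho}=\sqrt{\hbar/m\omega}$, $a_{1D}=-2\hbar^2/mg$ and $k_BT_F=N\hbar\omega$, the reduced variables are

$$
\xi=\frac1\varepsilon=\frac{a_{ho}}{|a_{1D}|\sqrt N},\qquad \tau=\frac{T}{T_F},\qquad \mathcal C_N=\frac{C_Na_{ho}^3}{N^{5/2}} .
$$

Measuring lengths in units of $a_{ho}/\sqrt N$ and energies in units of $N\hbar\omega$ gives

$$
H=\sum_i\Big[-\frac12\partial_i^2+\frac12\Big(\frac{x_i}{N}\Big)^2\Big]+\frac2\varepsilon\sum_{i<j}\delta(x_i-x_j) \tag{1}
$$

at temperature $\tau$. Write the chemical potential as $\nu-\tau\ln\kappa$, and set $W_N(\nu,\varepsilon)=(\tau/N)\ln\Xi$, with $\Xi$ the grand partition function. Then $\nu=\nu_N$ is fixed by $\partial_\nu W_N=1$, and

$$
\mathcal C_N=\frac2\pi\,\partial_\varepsilon W_N(\nu_N,\varepsilon). \tag{2}
$$

## III. Tan's contact for $N$ SU(κ) fermions

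The result involves two reference systems. The first is the ideal spinless Fermi gas. With $f(e)=(1+e^{e/\tau})^{-1}$, its density and pressure are

$$
\rho(\mu)=\int\frac{dk}{2\pi}\,f\big(\tfrac{k^2}2-\mu\big),\qquad P(\mu)=\int\frac{dk}{2\pi}\,k^2f\big(\tfrac{k^2}2-\mu\big).
$$

In integrals over the trap coordinate $y$ they are evaluated at $\mu=\nu_0-y^2/2$, unless stated otherwise. The value $\nu_0=\tau\ln(e^{1/\tau}-1)$ ensures $\int\rho\,dy=1$.

The second is the SU(κ) chain on a ring of $n$ sites. Let $\hat P_m$ exchange the spins $m$ and $m+1$, and define

$$
\Pi_m=\frac{1-\hat P_m}2,\qquad Q=\sum_{m=1}^n\Pi_m,\qquad \varphi(x)=\lim_{n\to\infty}\frac1n\ln\big(\kappa^{-n}\,{\rm Tr}\,e^{xQ}\big).
$$

The function $\varphi$ is convex, with $\varphi(0)=0$ and $0\le\varphi'\le1$. It is real analytic by Araki's theorem on finite-range chains [11]. Distinct bonds are uncorrelated at $x=0$, so

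$$
\varphi'(x)=q+q(1-q)x+O(x^2),\qquad q=\frac{\kappa-1}{2\kappa}. \tag{3}
$$

The ground-state energy of the chain [12] gives $q_\infty\equiv\varphi'(\infty)=[\psi_0(1)-\psi_0(1/\kappa)]/\kappa$, where $\psi_0$ is the digamma function. For $\kappa=2$, $q_\infty=\ln2$.

We fix an arbitrary temperature window $0<\tau\le\tau_1$. We denote by $\mathcal C(\xi,\tau)$ any limit point of $\mathcal C_N$ as $N\to\infty$. All statements hold for every choice of limit points.

**Theorem 1.** *There are constants $\xi_0$ and $c_0$, depending only on $\kappa$ and $\tau_1$, such that for $\xi\ge\xi_0$*

$$
\mathcal C(\xi,\tau)=\frac2\pi\int dy\;\rho P\,\varphi'\Big(\frac{P}{\xi\tau}\Big)+r,\qquad |r|\le\frac{c_0}{\xi\sqrt\tau}\quad\text{if }\tau\ge\frac1\xi . \tag{4}
$$

*Moreover, $r\to0$ as $\xi\to\infty$, uniformly on the whole window $0<\tau\le\tau_1$.*

The leading term is the one suggested by the spin-chain picture [8,9]. The error bound is what allows us to resolve the minimum. Define

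$$
\mathcal C_{TG}=\frac{128\sqrt2}{45\pi^3},\qquad \tau_*=\Big[\frac{35\,(\kappa+1)}{64\sqrt2\,\pi^2\kappa\;\xi}\Big]^{1/3},
$$

where $\mathcal C_{TG}$ is the ground-state contact of the Tonks-Girardeau gas.

**Theorem 2.** *As $\xi\to\infty$ the following hold.*

*(a) Uniformly for $t$ in compact subsets of $(0,\infty)$,*

$$
\mathcal C(\xi,t\tau_*)=q\,\mathcal C_{TG}\Big[1+\frac{5\pi^2}{32}\,\tau_*^2\Big(t^2+\frac2t\Big)+o(\xi^{-2/3})\Big]. \tag{5}
$$

*(b) Given $0<\delta<1$, for all sufficiently large $\xi$ one has $\mathcal C(\xi,\tau)>\mathcal C(\xi,\tau_*)$ whenever $0<\tau\le\tau_1$ and $|\tau/\tau_*-1|\ge\delta$. For such $\xi$ and all sufficiently large $N$, the exact contact $C_N$ has a local minimum in the interval $|\tau/\tau_*-1|<\delta$.*

*(c) The ratio of the minimum to the zero-temperature contact tends to*

$$
\frac q{q_\infty}=\frac{\kappa-1}{2[\psi_0(1)-\psi_0(1/\kappa)]}.
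$$

For SU(2) fermions this means

$$
\frac{T_{\min}}{T_F}\simeq0.389\,\xi^{-1/3},\qquad \frac{C_{\min}}{C(0)}\simeq\frac{1+0.70\,\xi^{-2/3}}{4\ln2}.
$$

The limiting ratio $1/(4\ln2)\simeq0.361$ agrees with the spin-incoherent and ground-state values $0.270$ and $0.749$ reported for the homogeneous gas [5]. The two-level formula of Ref. [6] would give $1/2$, a value that $q/q_\infty$ approaches as $\kappa\to\infty$.

## IV. Understanding the contact: one eigenstate at a time

In this section we remove the trap from Eq. (1) and put $n\ge2$ particles on a ring of length $L$. We set $\varrho=n/L$ and assume $\varepsilon\varrho\le1/4$. A dot denotes $d/d\varepsilon$. The symbols $\lesssim$ and $O(\cdot)$ hide constants that depend only on $\kappa$.

In the sector $x_1<\dots<x_n<x_1+L$, an eigenfunction $\psi$ takes values in $(\mathbb C^\kappa)^{\otimes n}$ and solves the free Schrödinger equation with

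$$
\psi=\varepsilon\,\Pi_m\partial_r\psi\ \ \text{ at }x_m=x_{m+1},\qquad \psi(x_2,\dots,x_n,x_1+L)=(-1)^{n-1}S\,\psi(x). \tag{6}
$$

Here $\partial_r=(\partial_{m+1}-\partial_m)/2$, and $S$ moves the first spin to the last site. At $\varepsilon=0$ the eigenstates are $v\det[e^{ik_j^0x_l}]$, with $Sv=e^{ik_j^0L}v$ for all $j$.

**Proposition.** *There is an orthonormal basis of such states, labelled by $\alpha=(k^0,v)$ with $Qv=Q_\alpha v$, whose energies continue to functions $E_\alpha(\varepsilon)$ that give the whole spectrum, with multiplicities. These functions are continuous at $0$ and analytic for $\varepsilon>0$. Put*

$$
\bar k=\frac1n\sum_jk_j^0,\qquad K_\alpha=\sum_j(k_j^0-\bar k)^2,\qquad X_\alpha=\frac{K_\alpha Q_\alpha}L,
$$

$$
\bar a=\frac1n\sum_j|k_j^0|,\qquad a_j=|k_j^0|+\bar a,\qquad b_j=\min(1,\varepsilon a_j).
$$

*Then $E_\alpha(\varepsilon)\gtrsim E_\alpha(0)$ and*

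$$
\big|\dot E_\alpha(\varepsilon)+X_\alpha\big|\lesssim\varrho\sum_ja_j^2\,(b_j+\varepsilon\varrho). \tag{7}
$$

The slope $-X_\alpha$ is the usual first-order result. The point of Eq. (7) is that its error is extensive, so it remains useful when $n\to\infty$ at fixed $\varepsilon$. The rest of this section proves the Proposition.

### A. Bethe states

Let

$$
G_m(z)=\frac{1-iz\hat P_m}{1-iz}=e^{2i\Pi_m\arctan z}.
$$

A Bethe state [13] is a sum of plane waves over the orderings of $n$ momenta, with amplitudes obeying

$$
\begin{aligned}
A(\dots,k_{m+1},k_m,\dots)&=-G_m\big(\tfrac\varepsilon2(k_m-k_{m+1})\big)\,A(\dots,k_m,k_{m+1},\dots),\\
e^{ik_1L}A(k_2,\dots,k_n,k_1)&=(-1)^{n-1}S\,A(k_1,\dots,k_n).
\end{aligned}\tag{8}
$$

**Lemma 1.** *For $0<\varepsilon\varrho\le1/4$ every eigenspace is spanned by Bethe states with real, distinct momenta. The spectrum, with multiplicities, consists of the energies $\frac12\sum_jk_j^2$ of analytic branches $(k(\varepsilon),A(\varepsilon))$ of solutions of Eq. (8), with $\|A\|=1$. Branches with identical momenta have orthogonal amplitudes.*

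A proof is included in the Appendix.

Fix a branch and any ordering of its momenta, and write $A=A(k_1,\dots,k_n)$. Carrying $k_1$ around the ring gives $e^{ik_1L}U_1A=A$, where

$$
U_1=S^{-1}G_{n-1}\cdots G_1,\qquad G_m=G_m(z_m),\qquad z_m=\tfrac\varepsilon2(k_1-k_{m+1}).
$$

Likewise $e^{ik_jL}U_jA=A$, with $U_j=S^{1-j}U_1(k_j,\dots,k_{j-1})S^{j-1}$. All $U_j$ are unitary.

### B. Motion of the momenta

Let $\theta_m=2\arctan z_m$, and define the projectors

$$
Y_m=(G_{m-1}\cdots G_1)^{-1}\,\Pi_m\,(G_{m-1}\cdots G_1).
$$

Then $U_1^{-1}\dot U_1=i\sum_m\dot\theta_mY_m$. The Hellmann-Feynman theorem, applied to each $U_j$, yields

$$
L\dot k_j=-\sum_{l\ne j}w_{jl}\,\pi_{jl}\,\big[k_j-k_l+\varepsilon(\dot k_j-\dot k_l)\big]. \tag{9}
$$

Here $w_{jl}=[1+\varepsilon^2(k_j-k_l)^2/4]^{-1}$ and $\pi_{1,m+1}=\langle A,Y_mA\rangle$. The other $\pi_{jl}\in[0,1]$ follow by cyclic rotation.

Denote by $\langle\cdot\rangle$ the mean over $j$. Equation (9) implies

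$$
|\dot k_j|\le\varrho\big(|k_j|+\langle|k|\rangle\big)+\tfrac14\big(|\dot k_j|+\langle|\dot k|\rangle\big).
$$

Averaging gives $\langle|\dot k|\rangle\le4\varrho\langle|k|\rangle$, and hence $|\dot k_j|\le3\varrho(|k_j|+\langle|k|\rangle)$. By Gronwall's inequality the limits $k_j^0=k_j(0^+)$ exist, and

$$
|k_j|\lesssim a_j,\qquad|\dot k_j|\lesssim\varrho\,a_j,\qquad E(0)\lesssim E(\varepsilon)\le E(0). \tag{10}
$$

The last inequality is the monotonicity of the levels in $g$. The total momentum is quantized, so the mean momentum stays equal to $\bar k$.

### C. A conserved spin operator

We use the standard transfer matrix [14]. With an auxiliary spin $0$ and $u_l=\varepsilon k_l/2$, it reads

$$
t(u)={\rm Tr}_0\,R_{0n}(u-u_n)\cdots R_{01}(u-u_1),\qquad R_{0l}(z)=\frac{\hat P_{0l}-iz}{1-iz}.
$$

Since $R_{0l}(0)=\hat P_{0l}$, one has $t(u_j)=U_j$. Apart from a scalar denominator, $t(u)$ is a polynomial of degree $n$ with scalar leading coefficient. Interpolation at the $n$ distinct points $u_j$ therefore shows that $A$ is an eigenvector of $t(u)$ and of $t(u)^\dagger$ for all real $u$. It is then also a left and right eigenvector of

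$$
\mathcal Q=\frac1{2i}\,t(u_1)^{-1}t'(u_1)=\sum_{m=1}^{n-1}\frac{Y_m}{1+z_m^2}+B,\qquad B=U_1^{-1}\,{\rm Tr}_0\big[R_{0n}\cdots R_{02}\hat P_{01}\Pi_{01}\big],
$$

where $\Pi_{01}=(1-\hat P_{01})/2$. At $\varepsilon=0$ we have $Y_m=\Pi_m$ and $B=\Pi_n$, so that $\mathcal Q(0)=Q$.

We can now identify the labels of the branches. Take a sequence $\varepsilon\to0$ along which all amplitudes converge and distinct momentum branches do not cross. The limit $v$ of an amplitude does not depend on the ordering, up to a sign. It satisfies $Sv=e^{ik_j^0L}v$ and $Qv=Q_\alpha v$.

The limiting momenta are distinct. Indeed, $\|t'(u)\|\le2\kappa n$ implies $|e^{-ik_jL}-e^{-ik_lL}|\le\kappa n\varepsilon|k_j-k_l|$. For small $\varepsilon$ this excludes $0<|k_j-k_l|\le\pi/L$.

The limiting states are orthonormal. This is clear if their sets $k^0$ differ. Otherwise, consider two branches with increasingly ordered momenta $k\ne k'$ and the same limit, and choose $j$ so that $|k_j-k_j'|$ is maximal. Then

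$$
|e^{-ik_jL}-e^{-ik_j'L}|\,|\langle A',A\rangle|\le\|U_j(k)-U_j(k')\|\le2n\varepsilon|k_j-k_j'|,
$$

so $\langle A',A\rangle\to0$. Branches with identical momenta are covered by Lemma 1.

Finally, by monotone convergence of the quadratic forms [15], the eigenvalues converge with their multiplicities to those at $\varepsilon=0$. Together with Eq. (10), this shows that the limiting states form a basis.

### D. The spin energy is almost constant along a branch

We claim that, for a suitable ordering of the momenta,

$$
|\langle A,QA\rangle-Q_\alpha|\lesssim n\min(1,\varepsilon\bar a). \tag{11}
$$

The bound by $n$ is trivial, so we may assume that $\varepsilon\bar a$ is smaller than a fixed small constant.

The eigenvalue $\lambda$ of $\mathcal Q$ on $A$ satisfies $\dot\lambda=\langle A,\dot{\mathcal Q}A\rangle$ and $\lambda(0^+)=Q_\alpha$. Comparing $\lambda$ with $Q_\alpha$, and $\mathcal Q$ with $Q$, we get

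$$
|\langle A,QA\rangle-Q_\alpha|\le2\int_0^\varepsilon\|\dot{\mathcal Q}\|\,d\varepsilon'. \tag{12}
$$

Put first the momentum with the smallest $|k_j^0|$. By Eq. (10), on the whole range of integration $|\dot z_m|\lesssim a_{m+1}$ and $|\theta_m|\le c\,\varepsilon a_{m+1}$, with $c$ a constant. The derivatives of $B$ and of the factors $(1+z_m^2)^{-1}$ thus contribute $O(n\bar a)$ to $\|\dot{\mathcal Q}\|$. It remains to bound

$$
\dot Y_m=i\sum_{s<m}\dot\theta_s\,[Y_m,Y_s].
$$

For fixed $m$, let $Z_s=(G_{m-1}\cdots G_s)^{-1}\Pi_m(G_{m-1}\cdots G_s)$ and $Z_m=\Pi_m$. Set

$$
\gamma_s=\|[Y_m,Y_s]\|=\|[Z_{s+1},\Pi_s]\|.
$$

The operator $Z_{s+2}$ acts only on sites $\ge s+2$, so it commutes with $\Pi_s$. Taking the commutator with a projector does not increase the norm. Hence

$$
\gamma_s\le\|Z_{s+1}-Z_{s+2}\|=\|[Z_{s+2},G_{s+1}]\|\le|\theta_{s+1}|\,\gamma_{s+1},\qquad\gamma_{m-1}\le1 .
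$$

It follows that

$$
\sum_m\|\dot Y_m\|\lesssim\sum_{s<m}a_{s+1}\prod_{s<r<m}(c\,\varepsilon a_{r+1}).
$$

Now average the right-hand side over the orderings of $k_2,\dots,k_n$. The mean of $a_2,\dots,a_n$ is at most $4\bar a$. By Maclaurin's inequality, a product of $d$ of these numbers, with distinct indices, has average at most $(4\bar a)^d$. The average of the sum is therefore at most

$$
4n\bar a\sum_{d\ge0}(4c\,\varepsilon\bar a)^d\lesssim n\bar a .
$$

Some ordering does at least as well as the average. For that ordering, Eq. (12) gives Eq. (11).

### E. The slope of a level

Keep this ordering, and put $\pi_l=\langle A,\Pi_{l-1}A\rangle$, with indices taken modulo $n$. Since $G_1,\dots,G_{m-2}$ commute with $\Pi_m$, we have $\|Y_m-\Pi_m\|\le\min(2,|\theta_{m-1}|)$. By the second line of Eq. (8), rotating the ordering only rotates the bonds. Thus

$$
\pi_{jl}=\pi_l+O(b_j+b_{l-1}),\qquad w_{jl}=1+O(b_j+b_l).
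$$

We insert Eq. (9) into $\dot E=\sum_j(k_j-\bar k)\dot k_j$. Because $b_j$ increases with $a_j$, the rearrangement inequality gives

$$
\sum_{j,l}a_j(a_j+a_l)(b_j+b_l+b_{l-1})\lesssim n\sum_ja_j^2b_j .
$$

The terms $\varepsilon(\dot k_j-\dot k_l)$ contribute $O(n\varepsilon\varrho\sum_ja_j^2)$, by Eq. (10). Therefore

$$
L\dot E=-\sum_{j,l}(k_j-\bar k)(k_j-k_l)\,\pi_l+O\Big(n\sum_ja_j^2(b_j+\varepsilon\varrho)\Big).
$$

Since $\sum_j(k_j-\bar k)=0$, the double sum factorizes into $\langle A,QA\rangle\sum_j(k_j-\bar k)^2$. The second factor equals $K_\alpha+O(\varepsilon\varrho\sum_ja_j^2)$. The first is controlled by Eq. (11), where $\min(1,\varepsilon\bar a)\le b_j$ for every $j$. This proves Eq. (7). ∎

## V. From the ring to the trap

From now on, constants may also depend on $\tau_1$, and $\varepsilon$ is small. Local chemical potentials are restricted to $\mu\le2$. This is enough because $\nu_0<1$.

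### A. The LDA is exact in the limit

Let $p(\mu,\varepsilon)$ be the pressure of the infinite homogeneous gas at chemical potential $\mu-\tau\ln\kappa$. Then

$$
W_N(\nu,\varepsilon)\longrightarrow W(\nu,\varepsilon)=\int dy\;p(\nu-y^2/2,\varepsilon). \tag{13}
$$

This follows from the standard bracketing argument [16], which we recall for zero-range forces.

The Dirichlet pressure has a limit by superadditivity, and the periodic pressure lies between the Dirichlet and Neumann ones. To compare these two, extend the wavefunction in each coordinate by even reflection over a distance $b$ beyond each wall. Then multiply it by a cutoff $\chi$ whose squares at mirror points add up to one. This map is an isometry into Dirichlet functions. It adds $O(b^{-2})$ to the kinetic energy per particle, and it does not increase the interaction energy, since $\chi^4\le\chi^2$. All three pressures thus have the same limit.

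Next, cut the trap into intervals of length $\ell$. Dirichlet walls, with the largest value of the potential in each interval, bound $\Xi$ from below. Neumann walls, with the smallest value, bound it from above. Letting $N\to\infty$ and then $\ell\to\infty$ gives Eq. (13), the tails being dominated by the gas with $g=0$. By convexity, the convergence is locally uniform in $\nu$.

### B. The thermal sum

Call a label $\alpha$ *moderate* if $n\le\varrho_*L$ and $\sum_j(k_j^0)^2\le P_*L$. For large enough constants $\varrho_*$ and $P_*$, only moderate labels contribute to the pressure at couplings $\varepsilon'\le2\varepsilon\le1/4\varrho_*$. To see this, note first that the sectors $n>\varrho_*L$ weigh at most $e^{-\varrho_*L/\tau}\,\Xi_{g=0}(\mu+1)\le1$. For the other excluded labels, Eq. (10) gives $E_\alpha(\varepsilon')\gtrsim P_*L+\sum_j(k_j^0)^2$, so their total weight is also at most one.

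Moderate labels obey $\varrho\bar a\lesssim1$. Using $b_j\le\min(1,\varepsilon|k_j^0|)+\varepsilon\bar a$ and $n\bar a^2\le\sum_j(k_j^0)^2$, Eq. (7) becomes

$$
|\dot E_\alpha(\varepsilon')+X_\alpha|\le\frac D2M_\alpha,\qquad M_\alpha=\sum_j\zeta(k_j^0),\qquad\zeta(k)=k^2\min\{1,\varepsilon(1+|k|)\}, \tag{14}
$$

for $0<\varepsilon'\le2\varepsilon$, with $D$ a constant. For $n\le1$ this holds trivially, with $X_\alpha=0$.

For $0\le s\le2\varepsilon$, let $p^+(\mu,s)$ and $p^-(\mu,s)$ be, respectively, the upper and lower limits as $L\to\infty$ of

$$
\frac\tau L\ln\sum_{\alpha\ \rm moderate}\kappa^{-n}\exp\frac{\mu n-E_\alpha(0)+sX_\alpha\pm D\varepsilon M_\alpha}\tau .
$$

Equation (14) implies $p^-(\mu,\varepsilon)\le p(\mu,\varepsilon)\le p^+(\mu,\varepsilon)$. With $\rho$ and $P$ evaluated at $\nu-y^2/2$, define

$$
W_0(\nu)=\int P\,dy,\qquad\Phi_\nu(s)=\tau\int\rho\,\varphi(sP/\tau)\,dy .
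$$

**Lemma 2.** *Uniformly for $\nu\le2$, $0<\tau\le\tau_1$ and $0\le s\le2\varepsilon$,*

$$
\int p^\pm(\nu-y^2/2,s)\,dy=W_0(\nu)+\Phi_\nu(s)+O(\varepsilon^2).
$$

*Proof.* The eigenvalue of $S$ shifts all momenta by the same amount, which is less than $2\pi/L$. This leaves $K_\alpha$ unchanged, and it changes $E_\alpha(0)$ and $M_\alpha$ by amounts bounded in $L$. We may therefore take $k_j^0\in2\pi\mathbb Z/L$ and sum over the spin states independently. Cutting a bond changes $\ln{\rm Tr}\,e^{xQ}$ by at most $|x|$, so the spin sum is $\exp[n\varphi(sK_\alpha/L\tau)]$, up to a factor bounded in $L$.

For the lower bound, keep only the configurations that are typical of the ideal gas. For them $n/L\to\rho$, $K_\alpha/L\to P$ and $M_\alpha/L\to\int\zeta f\,dk/2\pi$. Hence

$$
p^-\ge P+\tau\rho\,\varphi(sP/\tau)-D\varepsilon\int\frac{dk}{2\pi}\,\zeta f .
$$

Because $\zeta\le\varepsilon k^2(1+|k|)$, the last term is $O(\varepsilon^2)$ after integration over $y$.

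For the upper bound, we use $K_\alpha\le\sum_j(k_j^0)^2$ and $0\le\varphi'\le1$ to write

$$
\tau n\,\varphi\Big(\frac{sK_\alpha}{L\tau}\Big)\le\tau\rho L\,\varphi\Big(\frac{sP}\tau\Big)+sP\,|n-\rho L|+s\varrho_*\Big|\sum_j(k_j^0)^2-PL\Big| .
$$

The inequality $e^{|x|}\le e^x+e^{-x}$ then bounds the sum by those of four ideal gases. Their one-particle energies $e=k^2/2-\mu$ are lowered by

$$
\eta(k)=\pm sP\pm s\varrho_*k^2+D\varepsilon\zeta(k).
$$

Set $F(e)=\tau\ln(1+e^{-e/\tau})$ and $\mathcal R(e,\eta)=F(e-\eta)-F(e)-\eta f(e)$. We obtain

$$
p^+\le P+\tau\rho\,\varphi(sP/\tau)+D\varepsilon\int\frac{dk}{2\pi}\,\zeta f+\max_{\pm,\pm}\int\frac{dk}{2\pi}\,\mathcal R(e,\eta).
$$

Introduce the oscillator energy $w=(k^2+y^2)/2$. Then $|\eta|\le\bar\eta=c\,\varepsilon(1+w)$, with $c$ a constant. Since $\mathcal R$ is nonnegative and convex in $\eta$, the last term contributes to the integral over $y$ at most

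$$
\sum_\pm\int_0^\infty dw\;\mathcal R(w-\nu,\pm\bar\eta)\le\sum_\pm\int_0^1dt\int_0^\infty dw\;\bar\eta^2\,F''(w-\nu\mp t\bar\eta).
$$

The function $F''$ is a probability density of width $O(\tau)$, so this is $O(\varepsilon^2)$ uniformly in $\tau$. As $p^-\le p^+$, the lemma follows. ∎

### C. The derivative with respect to the coupling

We first locate the chemical potential. Lemma 2 gives

$$
W(\nu,\varepsilon)=W_0(\nu)+\Phi_\nu(\varepsilon)+O(\varepsilon^2).
$$

We have $W_0'(\nu)=\tau\ln(1+e^{\nu/\tau})$, so $W_0'(\nu_0)=1$ and $W_0''\gtrsim1$ for $|\nu-\nu_0|\le1/2$. Also $|\partial_\nu\Phi_\nu(s)|\le s\int\partial_\nu(\rho P)\,dy\lesssim\varepsilon$.

For a large enough constant $c$, the mean slope of $W$ therefore exceeds $1$ on $[\nu_0,\nu_0+c\varepsilon]$ and is less than $1$ on $[\nu_0-c\varepsilon,\nu_0]$. By convexity of $W_N$, $|\nu_N-\nu_0|\le c\varepsilon$ for large $N$. We pass to a subsequence with $\nu_N\to\nu$ and $\mathcal C_N\to\mathcal C$. Writing $\Phi=\Phi_{\nu_0}$, we have $\Phi_\nu=\Phi+O(\varepsilon^2)$.

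Now take $0<\delta<h\le\varepsilon$. Equation (14) yields

$$
E_\alpha(\varepsilon\pm\delta)\ge\Big(1-\frac\delta h\Big)E_\alpha(\varepsilon)+\frac\delta h\Big[E_\alpha(0)-(\varepsilon\pm h)X_\alpha-D\varepsilon M_\alpha\Big].
$$

By Hölder's inequality,

$$
p(\mu,\varepsilon\pm\delta)\le\Big(1-\frac\delta h\Big)p(\mu,\varepsilon)+\frac\delta h\,p^+(\mu,\varepsilon\pm h).
$$

Integrating over the trap and using Lemma 2, we find

$$
W(\nu,\varepsilon\pm\delta)-W(\nu,\varepsilon)\le\frac\delta h\big[\Phi(\varepsilon\pm h)-\Phi(\varepsilon)+O(\varepsilon^2)\big]. \tag{15}
$$

On the other hand, $W_N$ is convex in $1/\varepsilon$, because $H$ is linear in $1/\varepsilon$. With Eq. (2), this gives

$$
W_N(\nu_N,\varepsilon\pm\delta)-W_N(\nu_N,\varepsilon)\ge\pm\frac{\varepsilon\,\delta}{\varepsilon\pm\delta}\;\frac\pi2\,\mathcal C_N .
$$

Let $N\to\infty$, compare with Eq. (15), and let $\delta\to0$. Since $\Phi$ is convex,

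$$
\Phi'(\varepsilon-h)-O(\varepsilon^2/h)\le\frac\pi2\,\mathcal C\le\Phi'(\varepsilon+h)+O(\varepsilon^2/h). \tag{16}
$$

The leading term of Eq. (4) is $(2/\pi)\Phi'(\varepsilon)$. If $\tau\ge\varepsilon$, the argument of $\varphi$ is bounded, so $\Phi''\lesssim1/\tau$ on $[0,2\varepsilon]$. The choice $h=\varepsilon\min(1,\sqrt\tau)$ in Eq. (16) gives $|r|\lesssim\varepsilon/\sqrt\tau$.

For arbitrary $\tau$, the choice $h=\varepsilon^{3/2}$ gives

$$
|r|\lesssim\sqrt\varepsilon+\max_\pm\,\sup_{x\ge0}\big|\varphi'\big((1\pm\sqrt\varepsilon)x\big)-\varphi'(x)\big| .
$$

This tends to zero because $\varphi'$ is continuous and has a finite limit at infinity. Theorem 1 is proved. ∎

## VI. Spin disorder against thermal pressure

We now prove Theorem 2. It involves the two integrals

$$
I(\tau)=\int\rho P\,dy,\qquad J(\tau)=\int\rho P^2\,dy .
$$

The quantity $2I(\tau)/\pi$ is the finite-temperature Tonks-Girardeau contact [17]. We derive the properties that we need.

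At $\tau=0$, $\rho=(2-y^2)_+^{1/2}/\pi$ and $P=(2-y^2)_+^{3/2}/3\pi$. Hence

$$
I(0)=\frac{64\sqrt2}{45\pi^2}=\frac\pi2\,\mathcal C_{TG},\qquad J(0)=\frac{35}{72\pi^2}.
$$

At $\tau>0$, the product $\rho P$ differs from its zero-temperature value at the same $\mu$ by $\tau^2$ times a function of $\mu/\tau$. This function is bounded and decays exponentially at $-\infty$. By the Sommerfeld expansion, it tends to $\frac16(1-\frac13)=\frac19$ at $+\infty$. Since $\nu_0-1$ is exponentially small and the cloud has length $2\sqrt2$, dominated convergence gives

$$
I(\tau)=I(0)+\frac{2\sqrt2}9\tau^2+o(\tau^2)=I(0)\Big[1+\frac{5\pi^2}{32}\tau^2+o(\tau^2)\Big]. \tag{17}
$$

For $\tau=t\tau_*$, the remainder in Eq. (4) is $O(\xi^{-5/6})$. Equations (3) and (17), with $J(0)/I(0)=175/(512\sqrt2)$, then give

$$
\frac{\mathcal C}{q\,\mathcal C_{TG}}=1+\frac{5\pi^2}{32}\tau^2+\frac{\kappa+1}{2\kappa}\,\frac{175}{512\sqrt2}\,\frac1{\xi\tau}+o(\xi^{-2/3}).
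$$

The explicit terms are minimal at $\tau=\tau_*$, and substituting $\tau=t\tau_*$ gives Eq. (5). This proves (a). The term in $\tau^2$ describes the thermal rise of the pressure, and the term in $1/\xi\tau$ describes the residual antiferromagnetic correlations. Their balance produces the exponent $1/3$.

For (b) we must exclude a lower value elsewhere in the window. The hydrostatic relation $dP/dy=-y\rho$ and the symmetry of $\rho$ give

$$
I(\tau)=\tfrac14\,\mathbb E\,|y-y'|=\tfrac14\,\mathbb E\,\max(|y|,|y'|),
$$

where $y$ and $y'$ are independent with density $\rho$. We can write $y=\sqrt{2w}\cos\vartheta$, where $\vartheta$ is uniform and $w>0$ has density $f(w-\nu_0)<1$. Such a $w$ is stochastically strictly larger than at $\tau=0$, where it is uniform on $[0,1]$. Thus $I(\tau)>I(0)$ for all $\tau>0$. With Eq. (17) and continuity, $I(\tau)-I(0)\gtrsim\tau^2$ on the whole window.

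Convexity and Eq. (3) also give $\varphi'(x)-q\gtrsim x$ on bounded intervals of $x\ge0$. Moreover $J\gtrsim1$ on the window. We distinguish two ranges of temperature.

If $\tau\le\varepsilon$, then $\varphi'(\varepsilon P/\tau)\ge\varphi'(P)$, and Theorem 1 gives $\mathcal C-q\,\mathcal C_{TG}\gtrsim1$.

If $\tau\ge\varepsilon$, the inequality $\varepsilon/\sqrt\tau\le\varepsilon^{1/6}(\tau^2+\varepsilon/\tau)$ shows that the remainder in Eq. (4) can be absorbed. Therefore

$$
\mathcal C-q\,\mathcal C_{TG}\gtrsim\tau^2+\frac\varepsilon\tau .
$$

Since $\mathcal C(\xi,\tau_*)-q\,\mathcal C_{TG}=O(\varepsilon^{2/3})$, we conclude that $\mathcal C(\xi,\tau)>\mathcal C(\xi,\tau_*)$ unless $\tau/\tau_*$ lies in a fixed compact subset of $(0,\infty)$. On that set Eq. (5) applies, and $t^2+2/t$ has its only minimum at $t=1$. This proves the first statement of (b).

For large $N$, the continuous function $\mathcal C_N(\tau)$ is then larger at $(1\pm\delta)\tau_*$ than at $\tau_*$. It thus has a local minimum in between.

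Finally, as $\tau\to0$ the leading term of Eq. (4) tends to $q_\infty\mathcal C_{TG}$, the known ground-state value [3]. The remainder vanishes uniformly in $\tau$ as $\xi\to\infty$, while the minimum tends to $q\,\mathcal C_{TG}$. This proves (c). ∎

## VII. Conclusions

We have proved that the contact of a strongly repulsive trapped SU(κ) Fermi gas has a minimum as a function of temperature, and we have determined its location, depth and shape. Two scales are involved. Around $T_F/\xi$ the mixing of exchange symmetries lowers the contact by the factor $q/q_\infty$, following Eq. (4). The minimum occurs later, at $T\propto T_F\,\xi^{-1/3}$, where the remaining spin correlations are balanced by the thermal pressure.

The results are asymptotic, with $N\to\infty$ taken before $\xi\to\infty$, and we have not optimized the constants. They do not determine the smallest coupling at which the minimum exists.

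## Appendix: Proof of Lemma 1

The argument combines known ideas: Dunkl-type operators [18], the reality and Pauli-principle arguments for Bethe roots [14], and continuation in the coupling, used by Dorlas for bosons [19]. We give it to keep the paper self-contained. Here $g=2/\varepsilon$.

**Smoothness.** Near a point where some coordinates coincide, consider the local weak $H^1$ solutions $\Psi$ of $(-\frac12\Delta+g\sum\delta-E)\Psi=0$. Below, sums run over the pairs that coincide at this point.

The function $\Psi\exp(-\frac g2\sum_{j<l}|x_j-x_l|)$ has a locally square-integrable Laplacian. Hence $\Psi$ is locally $H^2$ in each sector. Let $s_{jl}$ exchange $x_j$ and $x_l$, and put

$$
D_j\Psi=\partial_j\Psi-\frac g2\sum_l{\rm sgn}(x_j-x_l)\,\Psi\circ s_{jl}.
$$

Near a generic point of a wall that does not involve $j$, every term is a solution. On the wall $r=x_j-x_l=0$, only the combination $\partial_r\Psi-\frac g2\,{\rm sgn}(r)\Psi(-r)$ needs checking:

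- If $\Psi$ is even in $r$, it is odd and vanishes on the wall.
- If $\Psi$ is odd in $r$, it is even, with value $\partial_r\Psi(0)$ and right derivative $\frac g2\partial_r\Psi(0)$.

In both cases it satisfies the jump condition. Intersections of walls have codimension two and hence zero $H^1$ capacity, so $D_j\Psi$ is again a local solution. Within a sector, $\partial_j\Psi$ is therefore the restriction of a solution. By induction, eigenfunctions are smooth up to the boundary of the sector.

**Exponential form.** A symmetric polynomial in $\partial_1,\dots,\partial_n$ contains only even powers of each normal derivative $\partial_r$. On solutions, $\partial_r^2$ can be replaced by a tangential operator. Such polynomials thus preserve Eq. (6), and hence each eigenspace. Since the eigenspace is finite-dimensional and the polynomials form a finitely generated module over the symmetric ones, the derivatives of $\psi$ span a finite-dimensional space. It follows that

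$$
\psi=\sum_kA_k(x)\,e^{ik\cdot x},
$$

a finite sum with polynomial coefficients and complex exponents.

The entire function $(1-\varepsilon\Pi_m\partial_r)\psi$ solves the free equation and vanishes at $x_m=x_{m+1}$. It is therefore odd under $s_{m,m+1}$. Comparing exponentials in this identity and in the cyclic condition gives Eq. (8), with $k$ replaced by $k-i\partial$ and the variables permuted along with the momenta. Consequently, wherever $U_j$ has no pole,

$$
V_j(k-i\partial)A_k=A_k,\qquad V_j(k)=e^{ik_jL}U_j(k). \tag{A1}
$$

**Real momenta.** Choose $j$ with the largest ${\rm Im}\,k_j$. The gates in $U_j$ then have ${\rm Im}\,z\ge0$, so they have no poles and their norm is at most one. The top-degree part of Eq. (A1) forces $|e^{ik_jL}|\ge1$. Hence all ${\rm Im}\,k_l\le0$. Invariance under a common translation by $L$ makes $\sum_lk_l$ real, so all the momenta are real.

**Constant amplitudes and distinct momenta.** Let $A^{(d)}$ be the top-degree part of $A_k$. Equation (A1) gives $V_jA^{(d)}=A^{(d)}$ and

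$$
(V_j-1)A^{(d-1)}=i\sum_l(\partial_{k_l}V_j)\,\partial_lA^{(d)} .
$$

Take the pointwise scalar product with $\partial_jA^{(d)}$, which is fixed by the unitary $V_j$. The left-hand side drops out. Each gate has derivatives of norm at most $\varepsilon$ with respect to its two momenta, so

$$
L\,\|\partial_jA^{(d)}\|\le2n\varepsilon\,\max_l\|\partial_lA^{(d)}\| .
$$

Since $2n\varepsilon<L$, all these derivatives vanish and $A_k$ is constant.

If two momenta were equal, we could make them adjacent by Eq. (8) and obtain $A=-G_m(0)A=-A$. They are therefore distinct. Conversely, the Yang-Baxter relation [13] shows that each solution of $V_jA=A$, $j=1,\dots,n$, defines amplitudes satisfying Eq. (8).

**Analytic branches.** For $g>0$ the Hamiltonians form a self-adjoint analytic family of type (B) with compact resolvent. Their spectrum thus consists of analytic functions $E(\varepsilon)$ with analytic spaces of eigenfunctions [15]. Each such space is the whole eigenspace, except at isolated values of $\varepsilon$.

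On it, the elementary symmetric polynomials in $-i\partial_j$ act as commuting diagonalizable matrices with real spectrum. These matrices are analytic in $\varepsilon$, as one sees by pairing with test functions supported inside the sector. By Rellich's theorem, the roots of a monic polynomial with analytic coefficients and only real roots can be chosen analytic. Applied to a generic real combination of these matrices, it shows that the joint eigenvalues, and hence the ordered momenta, are analytic.

Finally, the analytic Hermitian matrix $\sum_j(V_j-1)^\dagger(V_j-1)$ has an analytic orthonormal eigenbasis [15]. Its kernel supplies as many orthonormal amplitudes $A(\varepsilon)$ as the multiplicity of the given momenta. ∎
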